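\documentclass[aps,twocolumn,floatfix]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\bOm}{\boldsymbol{\Omega}}
\newcommand{\hOm}{\hat{\boldsymbol{\Omega}}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}

\title{Collision-induced Majorana losses in optically plugged and magnetic traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the Majorana losses that remain in a Bose gas held away from the zero of the magnetic field by an optical plug or a bias field. Single-atom models predict an exponentially small rate. We show that the $s$-wave interaction turns it into a power law, because the field gradient couples a colliding pair to an outgoing $p$ wave with one spin flipped. To leading order in the gradient we obtain the rate in closed form, for any spin and field geometry, in a thermal gas and in a condensate. In a static magnetic trap the rate constant of a given species is fixed by the oscillation and Larmor frequencies alone. In an optically plugged quadrupole trap it cannot decrease faster than $P^{-5/6}$ with the laser power $P$, whatever the waist and position of the beam. The loss is weak in existing plugged traps, but is predicted to compete with three-body recombination in tight microtraps.
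\end{abstract}
\maketitle

\section{Introduction}

A magnetic trap holds an atom only as long as its spin follows the local field. In a quadrupole trap this fails near the field zero, where Majorana spin flips~\cite{Majorana} limit evaporative cooling~\cite{Petrich}. A blue-detuned laser focused on the zero keeps the atoms out of this region, and has led to Bose-Einstein condensates (BECs) of sodium~\cite{Davis,Naik,Heo}. Dubessy \textit{et al.}~\cite{Dubessy} extended the method to $^{87}$Rb and gave an analytical description of the trap. Following Ref.~\cite{Heo}, they describe the effect of the plug as an exponential suppression of the losses. An exponential law is also found in Ioffe-Pritchard traps, where the zero is removed by a bias field~\cite{Sukumar}. These treatments, and the others that we know of for magnetic traps, consider either a single atom~\cite{Alarcon,Burrows} or a mean field~\cite{Kawaguchi}.

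Collisions are known to spoil adiabatic following in other settings. They relax the spins of a classical gas in a field gradient~\cite{Gamblin,Cates}. They also cause the decay of atoms in excited Raman-dressed states~\cite{Williams,Zhang} and in dark-state lattices~\cite{Kubala}. The work closest to ours is that of Zhang \textit{et al.}~\cite{Zhang}, who calculated and measured this decay for a translation-invariant dressing and a spin-independent interaction.

Here we show that this mechanism ends the exponential suppression of Majorana losses in plugged and magnetic traps. For two slow bosons of mass $M$ and scattering length $a$ in the stretched state, we find the spin-flip rate constant
\begin{equation}
K=\frac{8\pi}{3}\,\frac{a^2\,\omega_B^2}{\omega_L k_L},\qquad k_L=\sqrt{\frac{M\omega_L}{\hbar}}.
\label{eq:main}
\end{equation}
In this expression $\omega_L$ is the local Larmor frequency and $M\omega_B^2$ is the Laplacian of the magnetic potential. In a purely magnetic trap $\omega_B^2=\omega_x^2+\omega_y^2+\omega_z^2$, and in the trap of Ref.~\cite{Dubessy} it is again a combination of measured frequencies. Equation~\eqref{eq:main} is the leading term of an expansion in the field gradient. It has no adjustable parameter, and it requires neither a spin-independent interaction nor the Born approximation.

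Section~\ref{sec:trap} describes the trap and recalls the single-atom losses. In Sec.~\ref{sec:coll} we solve the collision problem and deduce the rates in a gas. In Sec.~\ref{sec:cons} we derive the limit on the efficiency of a plug and give orders of magnitude. The finite range of the interaction is treated in the Appendix.

\section{Optically plugged trap}
\label{sec:trap}

This section collects the properties of the trap that we need. The main one is the rate at which the field direction turns in space, which we relate to the curvature of the potential.

\subsection{Trap geometry}

An atom of spin $F$ in the linear Zeeman regime has the Hamiltonian
\begin{equation}
h=\frac{\mathbf p^2}{2M}+V(\br)+\hbar\bOm(\br)\cdot\mathbf F ,
\end{equation}
where $V$ is independent of the spin and $\bOm=g_F\mu_B\mathbf B/\hbar=\omega_L\hOm$, with $\hOm$ a unit vector. We consider the stretched state, whose projection on $\hOm$ is $F$. For $^{87}$Rb in $F=1$ this is the state $m_F=-1$. Its potential is $U=U_B+V$, with $U_B=F\hbar\omega_L$.

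In the plugged trap $\mathbf B=b'(x,y,-2z)$ and $V=U_D+Mgz$. With the notation of Ref.~\cite{Dubessy},
\begin{subequations}
\begin{align}
U_B&=\hbar\alpha s,\qquad s=\sqrt{x^2+y^2+4z^2},\\
U_D&=\frac{\kappa P}{w_0^2}\,e^{-2\rho^2/w_0^2}.
\end{align}
\end{subequations}
Here $\hbar\alpha=F|g_F|\mu_Bb'$. The beam has power $P$ and waist $w_0$, $\rho$ is the distance to its axis, which is parallel to $y$, and $\kappa$ is an atomic constant. Gravity enters through $\varepsilon=[Mg/(3\hbar\alpha)]^2$, assumed smaller than $1/4$.

For a centered beam, Ref.~\cite{Dubessy} finds two minima at $s=r_0$ and $z=-\sqrt\varepsilon\,r_0$, where
\begin{equation}
r_0=\frac{\xi w_0}{\sqrt{1-3\varepsilon}},\qquad
\xi e^{-2\xi^2}=\frac{\hbar\alpha w_0^3\sqrt{1-3\varepsilon}}{4\kappa P},
\label{eq:r0}
\end{equation}
and $\xi>1/2$. The oscillation frequencies are given by $\omega_y^2=\hbar\alpha/(Mr_0)$, $\omega_{x'}^2=(4\xi^2-1)\omega_y^2$ and $\omega_{z'}^2=3(1-4\varepsilon)\omega_y^2$.

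\subsection{Rotation of the field direction}

We measure the spatial variation of the field direction by
\begin{equation}
G^2=\sum_{j=x,y,z}|\partial_j\hOm|^2 .
\end{equation}
A static field in a region free of currents obeys $\nabla^2(\omega_L\hOm)=0$. We project this equation on $\hOm$ and use $\hOm\cdot\partial_j\hOm=0$ and $\hOm\cdot\nabla^2\hOm=-G^2$. This gives $\nabla^2\omega_L=\omega_LG^2$, or
\begin{equation}
M\omega_B^2\equiv\nabla^2U_B=F\hbar\omega_L\,G^2 .
\label{eq:laplace}
\end{equation}
This identity also lies behind the absence of field maxima in free space~\cite{Wing}. It shows that a static field can confine only if its direction turns. For the quadrupole field it gives
\begin{equation}
G^2=\frac{\nabla^2s}{s}=\frac{5-12z^2/s^2}{s^2}\geq\frac{2}{s^2}.
\label{eq:Gquad}
\end{equation}

\subsection{Single-atom losses}

An atom with $F=1$ that passes near the zero at speed $v$ leaves the trapped state with a cross section $3v/\alpha$, averaged over directions~\cite{Alarcon}. In a thermal gas at temperature $T$ this gives
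\begin{equation}
-\dot N_1=\frac{9k_BT}{M\alpha}\,n_p\,e^{-\Delta/k_BT},
\label{eq:one}
\end{equation}
where $n_p$ is the peak density and $\Delta=U(0)-\min U$ is the barrier created by the plug. Without plug or gravity, $\Delta=0$ and $n_p=N(\hbar\alpha/k_BT)^3/4\pi$, and one recovers the usual $T^{-2}$ law~\cite{Petrich}. Its prefactor, referred to the axial gradient, is $9/(16\pi)\simeq0.18$, close to the value 0.14 measured in Ref.~\cite{Heo}.

The Boltzmann factor in Eq.~\eqref{eq:one} is the exponential suppression of Refs.~\cite{Heo,Dubessy}. A single atom that stays away from the zero is also well protected, since its transitions are smaller than any power of the adiabatic parameter~\cite{Teufel}.

\section{Collision-induced losses}
\label{sec:coll}

We now consider two atoms that collide far from the zero. We first isolate the only coupling that flips a spin at first order in the gradient. We then solve for the outgoing wave, and sum over the pairs of a thermal gas and of a condensate.

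\subsection{Two atoms in a field gradient}

At low field the interaction conserves the total spin $\mathbf S=\mathbf F_1+\mathbf F_2$. We describe it by one central potential $V_S(r)$ for each value of $S$, with projector $\Pi_S$. The dipolar interaction is discussed separately in Sec.~\ref{sec:numbers}. Let $\mathbf R$ be the center of mass and $\br=\br_1-\br_2$, with conjugate momenta $\mathbf p_R$ and $\mathbf p$. Expanding the external fields around $\mathbf R$ gives $H=H_{\rm cm}+H_{\rm rel}+W$, with
\begin{subequations}
\begin{align}
H_{\rm cm}&=\frac{\mathbf p_R^2}{4M}+2V(\mathbf R)+\hbar\bOm(\mathbf R)\cdot\mathbf S,\\
H_{\rm rel}&=\frac{\mathbf p^2}{M}+\sum_SV_S(r)\Pi_S,\\
W&=\frac{\hbar}{2}\left[(\br\cdot\nabla)\bOm\right]\cdot(\mathbf F_1-\mathbf F_2).
\end{align}
\end{subequations}
The omitted terms contain at least two derivatives of $V$ or $\bOm$.

A spin flip releases the energy $\hbar\omega_L$, and raises the relative wave number from $k$ to
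\begin{equation}
q=\sqrt{k^2+k_L^2}.
\end{equation}
Let $\ell$ be the distance over which $\hbar\bOm$ or $V$ changes by $\hbar\omega_L$. Our small parameter is $\delta=\hbar q/(M\omega_L\ell)$, the distance covered by an atom in a time $1/\omega_L$ in units of $\ell$. At the bottom of the trap of Ref.~\cite{Dubessy}, $1/k_L=20$\,nm and $\delta\sim10^{-3}$.

The operators $H_{\rm cm}$ and $H_{\rm rel}$ commute. Without $W$, no Zeeman energy can therefore pass to the relative motion, and the pair follows the field as well as a single particle of spin $2F$ would. The flip amplitude of order $\delta$ thus comes from $W$ alone. Since $W$ is already of first order, it can be evaluated at fixed $\mathbf R$.

We quantize the spins along $\hOm(\mathbf R)$, choose transverse axes $\mathbf e_1$ and $\mathbf e_2$, and define the complex vector
\begin{equation}
u_j=(\mathbf e_1+i\mathbf e_2)\cdot\partial_j\hOm,\qquad|\bu|^2=G^2 .
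\end{equation}
The longitudinal and raising components of $\mathbf F_1-\mathbf F_2$ annihilate $|F,F\rangle$. The lowering component gives $2\sqrt F\,|A\rangle$, where $|A\rangle=(|F-1,F\rangle-|F,F-1\rangle)/\sqrt2$. Hence
\begin{equation}
W|F,F\rangle=\frac{\sqrt F}{2}\,\hbar\omega_L\,(\bu\cdot\br)\,|A\rangle .
\end{equation}
The initial state has $S=2F$, whereas $|A\rangle$ has $S=2F-1$.

We write the relative wave function as $\psi(\br)|F,F\rangle+\phi(\br)|A\rangle$ and set $v_S=MV_S/\hbar^2$. To first order in $W$,
\begin{subequations}
\label{eq:coupled}
\begin{align}
(\nabla^2+k^2-v_{2F})\,\psi&=0,\\
(\nabla^2+q^2-v_{2F-1})\,\phi&=\frac{\sqrt F}{2}k_L^2\,(\bu\cdot\br)\,\psi .
\label{eq:phi}
\end{align}
\end{subequations}
For bosons $\psi$ is even in $\br$ and $\phi$ is odd.

\subsection{Spin-flip amplitude}

For an interaction of zero range, the incoming channel is described by
\begin{equation}
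\psi=\cos(\bk\cdot\br)+f\,\frac{e^{ikr}}{r},\qquad f=-\frac{a}{1+ika},
\label{eq:psi}
\end{equation}
where $a$ is the scattering length for $S=2F$. The odd function $\phi$ does not feel the interaction and must be regular at $r=0$. No other scattering length enters.

For $r>0$, the equation for $\psi$ implies
\begin{align*}
(\nabla^2+q^2)(\bu\cdot\br\,\psi)&=k_L^2\,\bu\cdot\br\,\psi+2\,\bu\cdot\nabla\psi,\\
(\nabla^2+q^2)(\bu\cdot\nabla\psi)&=k_L^2\,\bu\cdot\nabla\psi .
\end{align*}
Equation~\eqref{eq:phi} is therefore solved by
\begin{equation}
\phi=\frac{\sqrt F}{2}\,\bu\cdot\br\,\psi-\frac{\sqrt F}{k_L^2}\,\bu\cdot\nabla\psi
+\frac{\sqrt F}{k_L^2}\,f\,\bu\cdot\nabla\frac{e^{iqr}}{r}.
\label{eq:sol}
\end{equation}
The last term is an outgoing solution of the homogeneous equation. Its coefficient is the only one that cancels the $1/r^2$ singularity of the second term. The expansion $(e^{ikr}-e^{iqr})/r=i(k-q)+k_L^2r/2+\dots$ then shows that $\phi\to0$ as $r\to0$.

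The first term of Eq.~\eqref{eq:sol} aligns each spin with the field at its own position. The second is the small lag of a moving spin behind that field. Both keep the wave number $k$ and describe trapped atoms. The third has the wave number $q$ and describes a real transition. At large $r$ it reads
\begin{equation}
\phi_{\rm out}\simeq i\sqrt F\,f\,\frac{q}{k_L^2}\,(\bu\cdot\hat\br)\,\frac{e^{iqr}}{r}.
\label{eq:out}
\end{equation}
The relative velocity is $2\hbar q/M$, and the integral of $|\bu\cdot\hat\br|^2$ over directions is $4\pi G^2/3$. The outgoing flux is thus
\begin{equation}
\mathcal J(k)=\frac{8\pi}{3}\,F\,\frac{\hbar}{M}\,\frac{a^2}{1+k^2a^2}\,\frac{q^3}{k_L^4}\,G^2 .
\label{eq:flux}
\end{equation}
It stays finite at zero collision energy, where it defines the rate constant
\begin{equation}
K=\mathcal J(0)=\frac{8\pi}{3}\,F\,\frac{\hbar}{M}\,\frac{a^2G^2}{k_L}.
\label{eq:K}
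\end{equation}
Two atoms at rest in a volume $\mathcal V$ undergo a flip at the rate $K/\mathcal V$. Combining Eqs.~\eqref{eq:K} and \eqref{eq:laplace} gives Eq.~\eqref{eq:main}. In the special case of a uniform helical field, which is equivalent to Raman dressing, Eq.~\eqref{eq:out} at $k=0$ agrees with the small-recoil limit of the Born amplitude of Ref.~\cite{Zhang}.

For potentials of finite range, the Appendix shows that Eq.~\eqref{eq:K} holds with $a$ replaced by
\begin{equation}
a_{\rm eff}=a-\frac32\,v_p\,k_L^2+O(k_L^4),
\label{eq:aeff}
\end{equation}
where $v_p$ is the $p$-wave scattering volume for $S=2F-1$.

\subsection{Thermal gas}

A gas of density $n$ contains $n^2/2$ pairs per unit volume squared. In the nondegenerate regime, Eq.~\eqref{eq:psi} must be multiplied by $\sqrt2$ to have unit mean square. If the collision rate is small compared with $\omega_L$, the number of flips per unit time and volume is therefore $\mathcal R=n^2\langle\mathcal J\rangle$. We take $k|a|\ll1$ for thermal momenta and set $\lambda=\hbar\omega_L/k_BT$. The Maxwell average gives
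\begin{subequations}
\label{eq:thermal}
\begin{align}
\mathcal R&=K n^2\,\Phi(\lambda),\\
\Phi(\lambda)&=\frac{2}{\sqrt\pi}\int_0^\infty\!dt\,\sqrt t\left(1+\frac t\lambda\right)^{3/2}e^{-t}\\
&=\frac12\sqrt{\frac\lambda\pi}\,e^{\lambda/2}\left[\mathcal K_1(\lambda/2)+\mathcal K_2(\lambda/2)\right].
\end{align}
\end{subequations}
The $\mathcal K_j$ are modified Bessel functions, and the last form follows from the substitution $t=\lambda(\cosh\theta-1)/2$. We have $\Phi\geq1$, with $\Phi\simeq1+9/(4\lambda)$ at low temperature. Cooling does not remove these losses.

The opposite limit provides a check. For $\lambda\ll1$, $\Phi\simeq4/(\sqrt\pi\lambda^{3/2})$ and
\begin{equation}
\frac{\mathcal R}{n}=F\,\frac{k_BT}{M}\,\frac{G^2}{\omega_L^2\tau},\qquad
\frac1\tau=\frac83\,n\sigma\sqrt{\frac{k_BT}{\pi M}},
\end{equation}
with $\sigma=4\pi a^2$. This is $F$ times the classical relaxation rate $1/T_1$ for $\omega_L\tau\gg1$~\cite{Gamblin}. The time $\tau$ is the one for which $k_BT\tau/M$ equals the first Chapman-Enskog approximation to the self-diffusion coefficient.

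\subsection{Condensate}

In a BEC the pair function at short distance is $1-a/r$, without the factor $\sqrt2$, so that $\mathcal R=Kn^2/2$. We now obtain this result independently from Bogoliubov theory, which also gives its dependence on the chemical potential $\mu_c=4\pi\hbar^2an/M$.

We quantize each spin along the field at its own position. This leaves the contact interaction unchanged and adds a gauge potential to the momentum. Up to a phase, its spin-flipping part at first order in the gradient is
\begin{equation}
H'=\frac{\hbar^2}{M}\sqrt{\frac F2}\sum_{\bk}(\bu\cdot\bk)\,c^\dagger_{F-1,\bk}\,c^{\phantom\dagger}_{F,\bk}+{\rm H.c.}
\end{equation}
Acting on the ground state, $H'$ creates a flipped atom and a Bogoliubov quasiparticle of opposite momenta. The quasiparticle has energy $E_k=\sqrt{\epsilon_k(\epsilon_k+2\mu_c)}$, with $\epsilon_k=\hbar^2k^2/2M$. The flipped atom interacts with the condensate only through the channel $S=2F$. It feels the same mean field as before, and costs the energy $\epsilon_k-\hbar\omega_L$~\cite{Ho}. The golden rule gives
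\begin{equation}
\mathcal R=\frac{\pi F\hbar^3G^2}{3M^2}\int\!\frac{d^3k}{(2\pi)^3}\,k^2N_k\,\delta(E_k+\epsilon_k-\hbar\omega_L),
\end{equation}
where $N_k=(\epsilon_k+\mu_c-E_k)/(2E_k)$ is the quantum depletion.

Let $\gamma=\mu_c/\hbar\omega_L=4\pi an/k_L^2$. Energy conservation imposes $k^2=k_L^2/(1+\gamma)$, and at this point
\begin{equation*}
\frac{N_k}{1+dE_k/d\epsilon_k}=\frac{\gamma^2}{2(1+\gamma)^2}.
\end{equation*}
The integral is then immediate:
\begin{equation}
\mathcal R=\frac{Kn^2}{2}\left(1+\frac{\mu_c}{\hbar\omega_L}\right)^{-7/2}.
\label{eq:bec}
\end{equation}
For $\mu_c\ll\hbar\omega_L$ this confirms the two-body calculation. Each flip removes two atoms from the condensate, so that $\dot n=-Kn^2$.

This derivation also explains why a mean-field treatment misses the effect. The flips come from the tail $N_k\simeq C/k^4$ of the momentum distribution, where $C$ is Tan's contact~\cite{Tan}, and a smooth condensate wave function has no such tail. The same tail governs the spin conductivity at high frequency~\cite{Enss}.

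\section{Consequences for the trap}
\label{sec:cons}

We now express the rate through measured quantities, determine how far a plug can reduce it, and compare it with the other loss channels.

\subsection{Relation to the oscillation frequencies}

The gravitational potential has zero Laplacian. At the bottom of any static, purely magnetic trap we thus have
\begin{equation}
K=\frac{8\pi}{3}\,a^2\sqrt{\frac\hbar M}\;\frac{\omega_x^2+\omega_y^2+\omega_z^2}{\omega_L^{3/2}} .
\label{eq:magnetic}
\end{equation}
The spin and the details of the field have dropped out. At given oscillation and Larmor frequencies, no arrangement of coils, wires or magnets can lower this rate.

In the plugged trap, part of the confinement is optical and does not contribute. For a centered beam, Eqs.~\eqref{eq:laplace} and \eqref{eq:Gquad} give
\begin{equation}
\omega_B^2=(5-12\varepsilon)\,\omega_y^2=2\omega_y^2+\omega_{z'}^2 .
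\label{eq:plugged}
\end{equation}
The two spectroscopic methods of Ref.~\cite{Dubessy}, which measure $\omega_L$ and the oscillation frequencies, are therefore enough to predict $K$.

\subsection{Dependence on the plug power}

At any point of the quadrupole field $\omega_L=\alpha s/F$, and Eq.~\eqref{eq:K} becomes
\begin{equation}
K=\frac{8\pi}{3}\,\frac{a^2}{\sqrt\alpha}\left(\frac{F\hbar}{M}\right)^{3/2}\frac{5-12z^2/s^2}{s^{5/2}} .
\label{eq:Ks}
\end{equation}
The height of the barrier does not appear. The plug helps only by increasing the distance $s$ to the zero. At fixed waist, Eq.~\eqref{eq:r0} gives $r_0\propto\sqrt{\ln P}$ at large power, so that $K\propto(\ln P)^{-5/4}$. With the parameters of Ref.~\cite{Dubessy}, doubling the power lowers $K$ by about 20\%, whereas it roughly squares the Boltzmann factor in Eq.~\eqref{eq:one}.

One can do better by changing the waist and the position of the beam, but only up to a limit. For any such choice, every minimum of $U$ away from the zero satisfies
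\begin{equation}
s\leq4r_*,\qquad r_*=\left[\frac{4\kappa P}{e^2\hbar\alpha(1-3\varepsilon)^2}\right]^{1/3}.
\label{eq:rstar}
\end{equation}

To show this, we note that the minimum lies in the plane $y=0$, because $U$ increases with $|y|$. Let $\mathbf Q=\nabla(U_B+Mgz)$ at this point. Completing the square gives
\begin{equation}
\frac{Q^2}{(\hbar\alpha)^2}=1-3\varepsilon+12\left(\frac zs+\sqrt\varepsilon\right)^2\geq1-3\varepsilon .
\label{eq:Q}
\end{equation}
The balance of forces requires $\mathbf Q$ to point away from the beam axis, with $Q=4\rho U_D/w_0^2$. Therefore
\begin{equation}
Q\rho^3=4\kappa P\,\frac{\rho^4}{w_0^4}\,e^{-2\rho^2/w_0^2}\leq\frac{4\kappa P}{e^2}.
\label{eq:force}
\end{equation}
Finally, let $\mathbf t$ be a unit vector of the $xz$ plane orthogonal to $\mathbf Q$. The second derivative of $U_D$ along $\mathbf t$ is $-Q/\rho$. That of $U_B$ is $4\hbar\alpha(zt_x-xt_z)^2/s^3$, which is at most $4\hbar\alpha/s$. Their sum cannot be negative at a minimum, so $s\leq4\hbar\alpha\rho/Q$. Eliminating $\rho$ with Eq.~\eqref{eq:force} and then $Q$ with Eq.~\eqref{eq:Q} gives Eq.~\eqref{eq:rstar}.

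Conversely, a centered beam with $w_0=\sqrt{1-3\varepsilon}\,r_*$ solves Eq.~\eqref{eq:r0} with $\xi=1$, and has stable minima at $r_0=r_*$. Using Eq.~\eqref{eq:Gquad}, we find that the infimum $K_{\min}$ of the rate constant at a trap minimum, over all waists and beam positions, obeys
\begin{subequations}
\label{eq:bound}
\begin{gather}
\frac{K_*}{16}\leq K_{\min}\leq(5-12\varepsilon)K_*,\\
K_*=\frac{8\pi}{3}\,\frac{a^2}{\sqrt\alpha}\left(\frac{F\hbar}{M}\right)^{3/2}r_*^{-5/2}\propto P^{-5/6}.
\end{gather}
\end{subequations}
At a given gradient, the exponent $5/6$ is thus the best that a Gaussian plug can achieve. For real atoms this law applies as long as the correction in Eq.~\eqref{eq:aeff} is small. The restriction is mild, since $k_L$ grows only as $P^{1/6}$.

\subsection{Orders of magnitude}
\label{sec:numbers}

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\hline\hline
Trap & Plug~\cite{Dubessy} & Plug~\cite{Heo} & Microtrap\\
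\hline
Atom ($F=1$) & $^{87}$Rb & $^{23}$Na & $^{87}$Rb\\
$a$ (nm) & 5.31 & 2.75 & 5.31\\
$\omega_L/2\pi$ (kHz) & 302 & 70 & 700\\
$\omega_B/2\pi$ (kHz) & 0.164 & 0.174 & 14.1\\
$k_La$ & 0.27 & 0.035 & 0.41\\
$K$ (cm$^3\cdot$s$^{-1}$) & $2.6\times10^{-18}$ & $1.4\times10^{-17}$ & $5.5\times10^{-15}$\\
$K/K_{dd}$ & 0.01 & 0.9 & 15\\
\hline\hline
\end{tabular}
\caption{Values of Eqs.~\eqref{eq:main} and \eqref{eq:ratio}. The first two columns use published trap parameters. The last is an example of an Ioffe-Pritchard trap with a 1\,G bias field, a transverse frequency of 10\,kHz and weak axial confinement.}
\label{tab:values}
\end{table}

Table~\ref{tab:values} gives $K$ for three traps. We first compare the two Majorana channels, for $F=1$. In the harmonic part of the plugged trap $\int n^2d^3r=n_pN/2^{3/2}$. By Eqs.~\eqref{eq:one} and \eqref{eq:thermal}, collisions cause most of the flips as soon as
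\begin{equation}
\frac{\Delta}{k_BT}>\ln\frac{18\sqrt2\,k_BT}{M\alpha KN}.
\end{equation}
In the trap of Ref.~\cite{Dubessy}, for $N=10^6$ and $T=1\,\mu$K, the right-hand side is about 11. The quoted barrier of $90\,\mu$K is far beyond this threshold, so the exponential law no longer describes the Majorana losses at the end of the evaporation.

The losses are nevertheless harmless in that experiment. A Thomas-Fermi condensate of $2\times10^5$ atoms in one well has a mean density of $2.3\times10^{14}$\,cm$^{-3}$. It loses atoms by this process at a rate of $6\times10^{-4}$\,s$^{-1}$, against $8\times10^{-3}$\,s$^{-1}$ for background collisions.

The competing two-body process is dipolar relaxation. It leads to even partial waves and does not interfere with ours in the total rate. At threshold, and with our normalization, the Born cross sections of Ref.~\cite{Hensler} give
\begin{equation}
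K_{dd}=\frac{16\pi}{15}F^2(F+\sqrt2)\,a_d^2\,\frac{\hbar k_L}{M},
\end{equation}
where $a_d=\mu_0(g_F\mu_B)^2M/(4\pi\hbar^2)$. Within this estimate,
\begin{equation}
\frac{K}{K_{dd}}=\frac{5}{2F^2(F+\sqrt2)}\left(\frac{a}{a_d}\,\frac{\omega_B}{\omega_L}\right)^2 .
\label{eq:ratio}
\end{equation}
For $^{87}$Rb in $F=1$, $a/a_d\simeq190$. Majorana flips then become the main two-body loss for $\omega_B/\omega_L\gtrsim5\times10^{-3}$, a range that includes traps usually regarded as fully adiabatic. In the microtrap of Table~\ref{tab:values} they also exceed three-body recombination in a condensate, whose coefficient is $5.8\times10^{-30}$\,cm$^6\cdot$s$^{-1}$~\cite{Burt}, at densities below $9\times10^{14}$\,cm$^{-3}$.

Two features would identify the process in an experiment. At fixed $\omega_L$, $K$ grows as the square of the trap frequency, whereas $K_{dd}$ is constant. Moreover, by Eq.~\eqref{eq:out}, the two atoms leave back to back with the angular distribution $|(\hat\br\cdot\nabla)\hOm|^2$. In a quadrupole field it vanishes along the line that joins the atoms to the zero.

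\section{Conclusion}

We have shown that an optical plug or a bias field suppresses Majorana losses exponentially only for noninteracting atoms. In a Bose gas a two-body loss remains, with the rate constant of Eq.~\eqref{eq:main}. We obtained it from the explicit solution of the collision problem, and checked it against Bogoliubov theory and against classical spin relaxation. In a static magnetic trap it is fixed by the oscillation and Larmor frequencies. With a Gaussian plug it falls at best as $P^{-5/6}$.

These results hold at leading order in the field gradient, for an interaction that conserves the total spin, and they have not yet been tested experimentally. The effect is too weak to limit the plugged rubidium trap of Ref.~\cite{Dubessy}. Atom chips and magnetic lattices, where $\omega_B/\omega_L$ is much larger, are the natural place to look for it.

\appendix
\section{Finite range of the interaction}

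We solve Eqs.~\eqref{eq:coupled} at $k=0$, where $q=k_L$, for two arbitrary potentials that vanish for $r>d$. The method is the subtraction used in effective-range theory~\cite{Bethe}. We write $\psi=y_0(r)/r$ and $\phi=(\sqrt F/2)(\bu\cdot\hat\br)\,y(r)/r$, so that
\begin{equation}
y''+\left(q^2-\frac2{r^2}-v_{2F-1}\right)y=q^2\,r\,y_0 .
\label{eq:radial}
\end{equation}
Let $y_1$ be the regular solution of the homogeneous equation and $\delta_1$ its phase shift. For $r>d$ the three functions coincide with
\begin{subequations}
\begin{align}
\bar y_0&=r-a,\\
\bar y_1&={\rm Im}\left[e^{i\delta_1}h_1(qr)\right],\\
\bar y&=r^2-ar-\frac{2a}{q^2r}+\frac{2c}{q}\,h_1(qr),
\end{align}
\end{subequations}
where $h_1(x)=(1/x-i)e^{ix}$. Equation~\eqref{eq:sol} corresponds to $c=a$. In general the flux is given by Eq.~\eqref{eq:K} with $a^2$ replaced by $|c|^2$.

The Wronskian $w=y_1y'-y_1'y$ vanishes at the origin and obeys $w'=q^2ry_0y_1$. The barred functions solve the free equations for all $r>0$, so their Wronskian obeys $\bar w'=q^2r\bar y_0\bar y_1$. Since $w=\bar w$ at $r=d$,
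\begin{equation}
\bar w(0^+)=q^2I,\qquad I=\int_0^d r\,(y_0y_1-\bar y_0\bar y_1)\,dr .
\end{equation}
On the other hand, ${\rm Im}\,h_1=x^2/3+O(x^4)$ and ${\rm Re}\,h_1=1/x+x/2+O(x^3)$. The terms in $1/r$ cancel in $\bar w$, which leaves
\begin{equation}
\bar w(0^+)=2a\cos\delta_1+\frac3q\sin\delta_1-2c\,e^{-i\delta_1}.
\end{equation}
We obtain
\begin{equation}
a_{\rm eff}\equiv c\,e^{-i\delta_1}=a\cos\delta_1+\frac{3}{2q}\sin\delta_1-\frac{q^2}{2}I ,
\end{equation}
which is exact in the two potentials. Away from a $p$-wave resonance, $\delta_1=-v_pq^3+O(q^5)$. Both $ry_1$ and $r\bar y_1$ are then $O(q^2)$ for $r\leq d$, so that $I=O(q^2)$. Equation~\eqref{eq:aeff} follows.

For hard spheres of diameter $a$, the condition $\bar y(a)=0$ gives directly $|c|^2=a^2/(1+k_L^2a^2)$. This agrees with Eq.~\eqref{eq:aeff}, since $v_p=a^3/3$. In this model the range correction lowers $K$ by 7\% in the first column of Table~\ref{tab:values} and by 15\% in the last.

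\end{document}
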